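\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\mf}{\mathfrak}
\newcommand{\La}{\Lambda}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}
\title[The bitableau model of type $B$ and $C$]
{A short proof of the bitableau model for crystals of type $B$ and $C$}
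\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon realized every highest weight crystal of type $B_\infty$ or $C_\infty$ as a set of pairs of Young tableaux, cut out by a statistic on Littlewood-Richardson tableaux. We give a short proof of this theorem. Its main step applies the tensor product rule to strip a highest weight tableau of its entries, one value at a time. The crystal structure on RSK matrices, the folding of type $A_\infty$ crystals and the case analysis of the original proof are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\mf x_\infty$ be the Kac-Moody algebra of type $B_\infty$ or $C_\infty$, and let $\mf l_\infty$ be its Levi subalgebra of type $A_{+\infty}$. Put $\epsilon=1$ in type $B$ and $\epsilon=2$ in type $C$. For a partition $\lambda$, consider the pairs $(S,T)$ of semistandard tableaux in which $T$ has shape $\lambda$ and all row lengths of $S$ are divisible by $\epsilon$. By an identity of Littlewood, their generating function is the character of a parabolic Verma module.

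Kwon \cite{K12} defined a crystal structure on these pairs. He proved that the crystal of the integrable module with highest weight $\La(\lambda,n)$ is the subset given by
\[
\Delta\big((T\rightarrow S)_R\big)\leq n,
\]
where $(T\rightarrow S)_R$ records the insertion of $T$ into $S$, and $\Delta$ is defined by weakly decreasing subwords (see Theorem \ref{main}). The tensor product rule, the branching rule and the orthosymplectic character formulas of \cite{K12} all rest on this theorem.

The proof in \cite[Section 6]{K12} passes through type $A_\infty$. It replaces $S$ by a symmetric matrix and imports two results from \cite{K09}: the RSK correspondence is an isomorphism of $\mf{gl}_\infty$-crystals, and highest weight $\mf{gl}_\infty$-crystals embed into crystals built from matrices. It then introduces a second statistic, on matrices, and shows by a long case analysis that the operators of $\mf l_\infty$ preserve it. Finally it returns to types $B$ and $C$ by Kashiwara's folding theorem \cite{Kas96}. Our aim is to prove the theorem without any of these steps.

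\subsection{Outline of the proof}
Write $\La=\La(\lambda,n)$. The crystal $\B(\La+n\La_0)$ is a component of both $\B(\La)\otimes\B(\La_0)^{\otimes n}$ and $\B(\La_0)^{\otimes n}\otimes\B(\La)$. Comparing the two embeds $\B(\La)$ into the set of pairs $(S,T)$.

The image is automatically a union of $\mf l_\infty$-components, so no invariance has to be checked. It is enough to decide which pairs $(H_\tau,T)$ lie in the image, where $H_\tau$ is the highest weight tableau of shape $\tau$. For $k=1,2,\ldots$ in turn, we change the entries $k$ of $H_\tau$ into $1$'s by operators of $\mf l_\infty$ and erase them by the operator $\tE_0$. The $k$-th step imposes exactly one inequality,
\[
\tau_k+2\ell_k(T)\leq \epsilon n,
\]
where $\ell_k(T)$ is the maximal length of a weakly decreasing subword of the word of $T$ with letters at most $k$. For a highest weight pair, these inequalities together say that $\Delta\leq n$.

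\subsection{Related works}
The model and the theorem are due to Kwon; only the proof is new. Two general ideas in it are borrowed. The map $b\mapsto b\otimes u$, for $u$ a highest weight element, is a standard device of Kashiwara (see \cite{Kas94}). Testing membership in $\B(\La)$ by inequalities collected along a path to the highest weight element is the principle behind Littelmann's description of string polytopes \cite[Section 1]{Li}; see also \cite{Na99}. The model of $\B(\La_0)$ in Lemma \ref{blocks} is a form of the Kashiwara-Nakashima columns \cite{KN}, and is also part of Kwon's spinor model \cite{K15}.

The closest later work is \cite{K18b}, where the embedding of a highest weight crystal into the crystal of pairs is computed from the spinor model by jeu de taquin. The spinor model also gives a different branching rule \cite{K18a}. For multiples of a (co)minuscule weight, which here means $\lambda=\emptyset$, the image in Lusztig data is described by path formulas in \cite{JK,JS}. We know of no other proof of Theorem \ref{main} for general $\lambda$.

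\subsection{Organization}
Section \ref{sec:prel} lists the standard facts that we use. Section \ref{sec:model} defines the model and states the theorem, and Section \ref{sec:proof} proves it.

\section{Preliminary}\label{sec:prel}

\subsection{Lie algebras of type $B_\infty$ and $C_\infty$}
Let $(\mf x,\epsilon)$ be $(\mf b,1)$ or $(\mf c,2)$. The algebra $\mf x_\infty$ has weight lattice $\Z\La_0\oplus\bigoplus_{a\geq1}\Z\delta_a$ and simple roots $\alpha_0=-\epsilon\delta_1$ and $\alpha_i=\delta_i-\delta_{i+1}$ for $i>0$. The simple coroots $h_i$ pair with a weight $\xi=n\La_0+\sum_a m_a\delta_a$ by
\begin{equation}\label{pairing}
\langle\xi,h_0\rangle=n-\frac{2m_1}{\epsilon},\qquad
\langle\xi,h_i\rangle=m_i-m_{i+1}\quad(i>0).
\end{equation}
Thus the dominant integral weights are
\[
\La(\lambda,n)=n\La_0+\sum_{a\geq 1}\lambda_a\delta_a,
\]
where $\lambda$ is a partition, $n\in\Z_{\geq 0}$ and $2\lambda_1\leq\epsilon n$. The nodes $i>0$ give the subalgebra $\mf l_\infty$. For $k\geq 2$, the nodes $0,\ldots,k-1$ give a subalgebra $\mf x_k$ of type $B_k$ or $C_k$.

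\subsection{Review on crystals}
We write $\tE_i,\tF_i$ for the Kashiwara operators. A crystal is \emph{normal} if $\varepsilon_i(b)$ and $\varphi_i(b)$ are the numbers of times that $\tE_i$ and $\tF_i$ can be applied to $b$ without giving $\zero$. A subset of a crystal is regarded as a crystal by restricting $\wt,\varepsilon_i,\varphi_i$ and deleting the arrows that leave it. Tensor products follow Kashiwara's convention:
\begin{equation}\label{tensor}
\begin{split}
\tE_i(b\otimes b')&=
\begin{cases}
\tE_ib\otimes b' & \text{if }\varphi_i(b)\geq\varepsilon_i(b'),\\
b\otimes\tE_ib' & \text{otherwise},
\end{cases}\\
\tF_i(b\otimes b')&=
\begin{cases}
\tF_ib\otimes b' & \text{if }\varphi_i(b)>\varepsilon_i(b'),\\
b\otimes\tF_ib' & \text{otherwise}.
\end{cases}
\end{split}
\end{equation}
For normal crystals this is the \emph{signature rule}. Replace each factor $b$ by $\varepsilon_i(b)$ signs $-$ followed by $\varphi_i(b)$ signs $+$, and cancel adjacent pairs $+\,-$ repeatedly. Then $\tE_i$ acts at the last surviving $-$, and $\tF_i$ acts at the first surviving $+$.

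Let $\B(\La)$ be the crystal of the integrable highest weight $U_q(\mf x_\infty)$-module with highest weight $\La$. We use the following facts, the first two also for $\mf x_k$ (see \cite{HK,Kas94} for these, and \cite{KN} for the third).

\begin{itemize}
\item[(C1)] $\B(\La)$ is normal, and is generated under the $\tF_i$ by an element $u_\La$ of weight $\La$. For a set $J$ of nodes, the component of $u_\La$ under the arrows with colors in $J$ is the highest weight crystal with highest weight $\La$ of the corresponding subalgebra.

\item[(C2)] Each component of a tensor product of highest weight crystals is a highest weight crystal. In particular, the component of $u_\La\otimes u_{\La'}$ is $\B(\La+\La')$.

\item[(C3)] The $\mf b_k$-crystal with highest weight $\La_0$ (the spin crystal) consists of the subsets of $\{1,\ldots,k\}$. The operator $\tF_0$ adds the element $1$, and $\tF_i$ for $i>0$ replaces $i$ by $i+1$; the result is $\zero$ when this is impossible. The vector representation of $\mf c_k$ has the crystal
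\[
\mathbf V:\quad \ov k\xrightarrow{k-1}\cdots\xrightarrow{\ 2\ }\ov 2\xrightarrow{\ 1\ }\ov 1\xrightarrow{\ 0\ }1\xrightarrow{\ 1\ }2\xrightarrow{\ 2\ }\cdots\xrightarrow{k-1}k,
\]
where $\wt(a)=\delta_a=-\wt(\ov a)$.
\end{itemize}

\subsection{Young tableaux}
As in \cite{K12}, diagrams are rotated by $180^\circ$: they are justified at the bottom and on the right, and row $1$ is the bottom row. A semistandard tableau has positive integer entries, which increase weakly from left to right and strictly from top to bottom. Let $SST(\lambda)$ be the set of those of shape $\lambda$, and let $m_a(T)$ be the number of entries $a$ in $T$. The word $w(T)$ lists the rows from top to bottom, each from right to left. Let $H_\lambda\in SST(\lambda)$ be the tableau whose columns read $1,2,3,\ldots$ from the top.

The insertion $a\rightarrow S$ starts in the bottom row of $S$. The letter $a$ replaces the rightmost entry smaller than $a$, and the displaced entry is inserted into the next row up. If there is no smaller entry, the letter is placed at the left end of the row. For a word $w$, we obtain $w\rightarrow S$ by inserting the letters of $w$ from first to last.

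Words form a normal $\mf l_\infty$-crystal under the signature rule, where for the color $i$ the letter $i$ is $+$ and the letter $i+1$ is $-$. The following facts are classical; rotating the tableaux and reversing the alphabet puts them in their usual form.

\begin{itemize}
\item[(Y1)] Through $w(\cdot)$, the set $SST(\lambda)$ is the highest weight $\mf l_\infty$-crystal with highest weight element $H_\lambda$, of weight $\sum_a\lambda_a\delta_a$. Reading the columns from right to left, each from top to bottom, gives the same crystal structure \cite{HK,KN}.

\item[(Y2)] The map $S\otimes w\mapsto(w\rightarrow S)$ commutes with $\tE_i$ and $\tF_i$ for $i>0$. The sequence of boxes created by the insertion is constant on each $\mf l_\infty$-component \cite{LLT}.

\item[(Y3)] The length of the bottom row of $w\rightarrow\emptyset$ is the maximal length of a weakly decreasing subword of $w$ \cite{Sch}.
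\end{itemize}

For $k\geq1$, write $b\sim_kb'$ if $b$ and $b'$ are connected by arrows with colors in $\{1,\ldots,k-1\}$. Let $\ell_k(T)$ be the maximal length of a weakly decreasing subword of $w(T)$ with letters at most $k$.

\begin{lem}\label{ell}
If $T^\circ\sim_kT$ and $\tE_iT^\circ=\zero$ for $0<i<k$, then $m_1(T^\circ)=\ell_k(T)$.
\end{lem}

\begin{proof}
Let $v$ and $v^\circ$ be the subwords of $w(T)$ and $w(T^\circ)$ formed by the letters at most $k$. Then $v\sim_kv^\circ$, and $v^\circ$ is killed by all $\tE_i$ with $i>0$. By (Y1) and (Y2), $(v^\circ\rightarrow\emptyset)=H_\mu$, where $\mu$ is the shape of $v\rightarrow\emptyset$. Hence $m_1(T^\circ)=\mu_1$, which is $\ell_k(T)$ by (Y3).
\end{proof}

\section{The bitableau model}\label{sec:model}

This section recalls the definitions of \cite[Section 3]{K12}. From now on we fix a dominant integral weight $\La=\La(\lambda,n)$.

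\subsection{The crystal of pairs}
Let $\cP_{\mf x}$ be the set of partitions with all parts divisible by $\epsilon$, and put
\[
\cT(\lambda)=\bigsqcup_{\tau\in\cP_{\mf x}}SST(\tau)\times SST(\lambda),\qquad \cH=(\emptyset,H_\lambda).
\]
For $i>0$, the operators $\tE_i,\tF_i$ act on $(S,T)$ as on $S\otimes T$.

A \emph{block} is a semistandard tableau that is either empty or rectangular with $\epsilon$ columns. Its \emph{sign} is $+$ if it contains no $1$, and $-$ if its top row consists of $1$'s. A block has no sign in the remaining case, where $\epsilon=2$ and only the left column contains a $1$.

Cut $S$ from right to left into blocks $S^{(1)},S^{(2)},\ldots$, almost all of them empty. List their signs in this order and cancel adjacent pairs $+\,-$ repeatedly. (In \cite{K12} the same list is written backwards.) The operator $\tE_0$ erases the top row of the block with the last surviving $-$, and gives $\zero$ if no $-$ survives. The operator $\tF_0$ adds a row of $1$'s on top of the block with the first surviving $+$. Neither changes $T$.

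These operators preserve $\cT(\lambda)\cup\{\zero\}$. Indeed, suppose that $\tE_0$ acts on $S^{(j)}$. If $S^{(j+1)}$ had the same height, its sign would be $-$ and would also survive, contrary to the choice of $j$. So $S^{(j+1)}$ is shorter, and the row can be erased. Similarly, suppose that $\tF_0$ acts on $S^{(j)}$ with $j>1$. If $S^{(j-1)}$ had the same height, its sign would be a surviving $+$. So $S^{(j-1)}$ is taller, and the row can be added.

For $x=(S,T)$ and $i\geq 0$, put
\begin{gather*}
\wt(x)=n\La_0+\sum_{a\geq1}\big(m_a(S)+m_a(T)\big)\delta_a,\\
\varepsilon_i(x)=\max\{\,r\mid\tE_i^rx\neq\zero\,\},\qquad
\varphi_i(x)=\langle\wt(x),h_i\rangle+\varepsilon_i(x).
\end{gather*}
This makes $\cT(\lambda)$ an $\mf x_\infty$-crystal, which is normal as an $\mf l_\infty$-crystal. By \eqref{pairing},
\begin{equation}\label{phi0}
\varphi_0(x)=n-\frac2\epsilon\big(m_1(S)+m_1(T)\big)+\varepsilon_0(x),
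\end{equation}
and this number may be negative.

\subsection{The main theorem}
Let $(S,T)\in\cT(\lambda)$, with $S$ of shape $\tau$. Insert $w(T)$ into $S$. Whenever a letter from row $i$ of $T$ is inserted, write $i$ in the new box. These boxes form a skew tableau $(T\rightarrow S)_R$ with inner shape $\tau$, which is a Littlewood-Richardson tableau. Its rows increase weakly, because they are filled from right to left while $i$ decreases.

\begin{df}\label{Delta}
For $U=(T\rightarrow S)_R$, let
\[
\Delta(U)=\max\ \frac{\tau_k+2r}{\epsilon},
\]
where the maximum is over all $k\geq1$ and all weakly decreasing subwords of $w(U)$, of length $r\geq 0$, whose first letter lies in row $k$. Put
\[
\cT(\lambda,n)=\big\{\,(S,T)\in\cT(\lambda)\ \big|\ \Delta\big((T\rightarrow S)_R\big)\leq n\,\big\}.
\]
\end{df}

\begin{rem}
For the empty subword the condition on $k$ is vacuous, so this subword contributes $\tau_1/\epsilon$. This is implicit in \cite{K12}; when $\lambda=\emptyset$ there is no other subword. Row and column words are used interchangeably in \cite{K12}, and we have fixed the row word.
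\end{rem}

\begin{thm}[Kwon {\cite[Theorem 3.11]{K12}}]\label{main}
For every dominant integral weight $\La(\lambda,n)$, there is an isomorphism of $\mf x_\infty$-crystals
\[
\cT(\lambda,n)\simeq\B(\La(\lambda,n)).
\]
\end{thm}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The crystal of blocks}
Let $\cS$ be the set of blocks. It is an $\mf l_\infty$-crystal by (Y1). Let $\tE_0$ erase the top row of a block with sign $-$, and let $\tF_0$ add a row of $1$'s to a block with sign $+$; in all other cases they give $\zero$. Put $\wt(P)=\La_0+\sum_am_a(P)\delta_a$ for $P\in\cS$.

\begin{lem}\label{blocks}
We have $\cS\simeq\B(\La_0)$, with $\emptyset$ corresponding to $u_{\La_0}$.
\end{lem}

\begin{proof}
By (C1), $\B(\La_0)$ is the increasing union of the $\mf x_k$-crystals with highest weight $\La_0$. So it suffices to identify the $k$-th of these with the set $\cS_k$ of blocks with entries at most $k$. For $\mf x=\mf b$ this is (C3).

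Let $\mf x=\mf c$, and let $P\in\cS_k$ have right column $R$ and left column $L$, so that $P=R\otimes L$ for the colors $i>0$. Form a word $\pi(P)\in\mathbf V^{\otimes k}$ from the letters $\ov a$ with $a\in\{1,\ldots,k\}\setminus R$, in decreasing order of $a$, followed by the entries of $L$ in increasing order. The map $\pi$ is injective, and it commutes with the operators of $\mf c_k$:
\begin{itemize}
\item For $0<i<k$, the barred part of $\pi(P)$ has the reduced signature of $R$. This is $+$ if $R$ contains $i$ but not $i+1$, it is $-$ in the opposite case, and it is empty otherwise. The change $\ov{i+1}\mapsto\ov i$ replaces $i$ by $i+1$ in $R$.
\item For $i=0$, the word $\pi(P)$ contains $\ov1$ alone, $1$ alone, or the cancelling pair $\ov1\,1$, according as $P$ has sign $+$, sign $-$, or no sign. The change $\ov1\mapsto1$ adds $1$ to both columns.
\end{itemize}
Thus $\pi(\cS_k)$ is a union of components of $\mathbf V^{\otimes k}$. A nonempty block killed by $\tE_1,\ldots,\tE_{k-1}$ has sign $-$, so $\pi(\emptyset)$ is the only highest weight element. Its weight $-\delta_1-\cdots-\delta_k$ is the restriction of $\La_0$ to $\mf c_k$, and (C2) finishes the proof.
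\end{proof}

\subsection{An embedding of $\B(\La)$ into $\cT(\lambda)$}
Call an injective map $f$ between crystals an \emph{$\tE$-embedding} if $f(\tE_ib)=\tE_if(b)$ for all $b$ and $i\geq 0$, where $f(\zero)=\zero$. For the crystals considered here, such a map preserves every $\varepsilon_i$. Applying the definition to $\tF_ib$ gives
\begin{equation}\label{F}
f(\tF_ib)=\tF_if(b)\qquad\text{whenever }\tF_ib\neq\zero.
\end{equation}

\begin{prop}\label{embedding}
There is a weight preserving $\tE$-embedding $\psi:\B(\La)\to\cT(\lambda)$ with $\psi(u_\La)=\cH$.
\end{prop}

\begin{proof}
By (C1) and (Y1), we may identify $SST(\lambda)$ with the $\mf l_\infty$-component of $u_\La$ in $\B(\La)$. Its elements $T$ satisfy $\varepsilon_0(T)=0$, since $\wt(T)+\alpha_0$ is not a weight of $\B(\La)$. Let $\cT_n$ be the set of $(S,T)\in\cT(\lambda)$ such that $S$ has at most $n$ nonempty blocks. Define
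\begin{align*}
\iota&:\B(\La)\longrightarrow\B(\La)\otimes\cS^{\otimes n}, & b&\longmapsto b\otimes\emptyset^{\otimes n},\\
\theta&:\cT_n\longrightarrow\cS^{\otimes n}\otimes\B(\La), & (S,T)&\longmapsto S^{(1)}\otimes\cdots\otimes S^{(n)}\otimes T.
\end{align*}
Both maps add $n\La_0$ to the weight, and both are $\tE$-embeddings. For $\iota$ this follows from \eqref{tensor}. For $\theta$ and $i>0$ it follows from the column reading in (Y1). For $\theta$ and $i=0$ it follows from the signature rule, because $\varepsilon_0(T)=0$ and the omitted empty blocks only contribute final signs $+$.

Every element of $\cT_n$ can be raised to $\cH$. Indeed, each $\tE_i$ lowers the sum of the entries, so we reach a pair $(S,T)$ killed by all $\tE_i$. Then $S=H_\tau$ for some $\tau$ by \eqref{tensor}. All nonempty blocks of $H_\tau$ have sign $-$, so $\tau=\emptyset$, and then $T=H_\lambda$.

Hence the images of $\iota$ and $\theta$ lie in the components of $u_\La\otimes\emptyset^{\otimes n}$ and $\emptyset^{\otimes n}\otimes u_\La$, respectively. By Lemma \ref{blocks} and (C2), we may identify both components with $\B(\La+n\La_0)$. Then $\iota(u_\La)=\theta(\cH)$.

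We claim that the image of $\iota$ is contained in that of $\theta$. Suppose that $\iota(b)=\theta(x)$ with $x=(S,T)$, and that $\tF_ib\neq\zero$. The elements $b$ and $x$ have the same weight and the same $\varepsilon_i$, so $\varphi_i(x)=\varphi_i(b)>0$. If $i>0$, this gives $\tF_ix\in\cT_n$. If $i=0$, then \eqref{phi0} gives
\[
\varphi_0\big(S^{(1)}\otimes\cdots\otimes S^{(n)}\big)=n-\frac2\epsilon\,m_1(S)+\varepsilon_0(x)\geq\varphi_0(x)>0.
\]
So a sign $+$ survives among the first $n$ blocks, and again $\tF_0x\in\cT_n$. In both cases $\iota(\tF_ib)=\theta(\tF_ix)$ by \eqref{F}. The claim follows by induction from $u_\La$, and we take $\psi=\theta^{-1}\circ\iota$.
\end{proof}

Let $\cC=\psi(\B(\La))$. The map $\psi$ preserves $\wt$ and $\varepsilon_i$, hence also $\varphi_i$. The arrows of a crystal are determined by the $\tE_i$, so $\psi$ is an isomorphism from $\B(\La)$ onto $\cC$. It remains to prove that $\cC=\cT(\lambda,n)$.

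\begin{cor}\label{test}
\mbox{}
\begin{itemize}
\item[(1)] $\cC$ is a union of $\mf l_\infty$-components of $\cT(\lambda)$, and it contains $(\emptyset,T)$ for all $T\in SST(\lambda)$.
\item[(2)] Let $x\in\cT(\lambda)$ and $y=\tE_0^{\varepsilon_0(x)}x$. Then $x\in\cC$ if and only if $\varphi_0(x)\geq0$ and $y\in\cC$.
\end{itemize}
\end{cor}

\begin{proof}
The set $\cC\cup\{\zero\}$ is stable under all $\tE_i$. Since $\B(\La)$ is normal, every $z\in\cC$ has $\varphi_i(z)\geq0$, and \eqref{F} shows that $\tF_i^rz\in\cC$ for $0\leq r\leq\varphi_i(z)$. This gives (1), because $\cT(\lambda)$ is a normal $\mf l_\infty$-crystal and $\cH\in\cC$. It also gives (2), because $x=\tF_0^{\varepsilon_0(x)}y$ and $\varphi_0(y)=\varphi_0(x)+\varepsilon_0(x)$.
\end{proof}

\subsection{Erasing the entries of $H_\tau$}
The next proposition is the main step.

\begin{prop}\label{key}
Let $\tau\in\cP_{\mf x}$ and $T\in SST(\lambda)$. Then $(H_\tau,T)\in\cC$ if and only if
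\[
\tau_k+2\ell_k(T)\leq\epsilon n\qquad\text{for all }k\geq1.
\]
\end{prop}

\begin{proof}
Let $S_k$ be obtained from $H_\tau$ by erasing all entries smaller than $k$. It has shape $(\tau_k,\tau_{k+1},\ldots)$, and each of its $\tau_k$ columns has top entry $k$. We have $S_1=H_\tau$, while $(S_k,T)=(\emptyset,T)\in\cC$ for all large $k$. So it suffices to show that, for every $k\geq1$,
\begin{equation}\label{step}
(S_k,T)\in\cC\iff\tau_k+2\ell_k(T)\leq\epsilon n\ \text{ and }\ (S_{k+1},T)\in\cC.
\end{equation}

Fix $k$. Raise $T$ by $\tE_1,\ldots,\tE_{k-1}$ to a tableau $T^\circ$ killed by all of them. Let
\[
S_k'=\tE_1^{\tau_k}\tE_2^{\tau_k}\cdots\tE_{k-1}^{\tau_k}S_k,
\]
which is $S_k$ with every entry $k$ changed into $1$.

Let $0<i<k$. Neither $S_k$ nor $S_{k+1}$ contains $i$, so $\varphi_i(S_k)=\varphi_i(S_{k+1})=0$. By \eqref{tensor}, $\tF_i$ acts on the second member of any pair whose first member is $S_k$ or $S_{k+1}$. Likewise $\varepsilon_i(T^\circ)=0$, so $\tE_i$ acts on the first member of any pair whose second member is $T^\circ$. Therefore
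\begin{equation}\label{moves}
(S_k,T)\sim_k(S_k,T^\circ)\sim_k(S_k',T^\circ),\qquad (S_{k+1},T)\sim_k(S_{k+1},T^\circ).
\end{equation}

Put $x=(S_k',T^\circ)$. All nonempty blocks of $S'_k$ have sign $-$. Hence $\varepsilon_0(x)=\tau_k/\epsilon$ and $\tE_0^{\varepsilon_0(x)}x=(S_{k+1},T^\circ)$. By \eqref{phi0} and Lemma \ref{ell},
\[
\varphi_0(x)=n-\frac2\epsilon\big(\tau_k+\ell_k(T)\big)+\frac{\tau_k}{\epsilon}
=n-\frac{\tau_k+2\ell_k(T)}{\epsilon}.
\]
Now \eqref{step} follows from \eqref{moves} and Corollary \ref{test}.
\end{proof}

\begin{ex}
Let $\mf x=\mf b$, $\tau=(3,2)$ and $\lambda=(2,1)$, and take
\[
(H_\tau,T)=\left(\ \begin{matrix}&1&1\\1&2&2\end{matrix}\ ,\ \ \begin{matrix}&1\\2&2\end{matrix}\ \right).
\]
For $k=1$ the element $x$ is this pair, and $\varphi_0(x)=n-5$. For $k=2$ we get
\[
x=(S_2',T^\circ)=\left(\ \begin{matrix}&\\1&1\end{matrix}\ ,\ \ \begin{matrix}&1\\1&2\end{matrix}\ \right),\qquad \varphi_0(x)=n-6.
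\]
Thus $(H_\tau,T)\in\cC$ exactly when $n\geq6$. The recording tableau has $1\,1$ in row $2$ and $2$ in row $1$, so $\Delta=\tau_2+2\cdot2=6$.
\end{ex}

\subsection{Proof of Theorem \ref{main}}
We first compare the inequalities of Proposition \ref{key} with $\Delta$. The correspondence between the boxes of $T$ and $U$ used below is classical \cite{Na93}, and it also appears in the last step of the proof in \cite{K12}.

\begin{lem}\label{compare}
Suppose that $(H_\tau,T)\in\cT(\lambda)$ is killed by all $\tE_i$ with $i>0$, and let $U=(T\rightarrow H_\tau)_R$. Then
\[
\epsilon\,\Delta(U)=\max_{k\geq1}\big(\tau_k+2\ell_k(T)\big).
\]
\end{lem}

\begin{proof}
For every initial segment $v$ of $w(T)$, the element $H_\tau\otimes v$ is also killed by these operators. By (Y1) and (Y2), the shape of $v\rightarrow H_\tau$ equals its content. So each letter $k$ of $w(T)$ creates a box in row $k$. Thus a box of $T$ with entry $k$ in row $i$ corresponds to a box of $U$ with entry $i$ in row $k$. Give both boxes the label $(i,k)$.

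The word $w(T)$ lists the boxes in decreasing lexicographic order of $(i,k)$ and records $k$. The word $w(U)$ lists them in decreasing lexicographic order of $(k,i)$ and records $i$. In either word, a set of boxes gives a weakly decreasing subword exactly when its labels form a chain
\[
(i_1,k_1)\geq\cdots\geq(i_r,k_r)
\]
in the componentwise order. Hence $\epsilon\Delta(U)$ is the maximum of $\tau_{k_1}+2r$ over all such chains, where we put $k_1=1$ for the empty chain. On the other hand, $\ell_k(T)$ is the maximum of $r$ over the chains with $k_1\leq k$. Since $\tau_k\leq\tau_{k_1}$ for $k\geq k_1$, the lemma follows.
\end{proof}

The set $\cC$ is a union of $\mf l_\infty$-components of $\cT(\lambda)$ by Corollary \ref{test}. So is $\cT(\lambda,n)$, because $(T\rightarrow S)_R$ is constant on each component by (Y2). Every component contains an element killed by all $\tE_i$ with $i>0$, and by \eqref{tensor} this element has the form $(H_\tau,T)$. By Proposition \ref{key} and Lemma \ref{compare}, it lies in $\cC$ if and only if it lies in $\cT(\lambda,n)$. Therefore
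\[
\cT(\lambda,n)=\cC\simeq\B(\La(\lambda,n)).
\]
\qed

\end{document}
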